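\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Lad}{\mathsf{L}}

\title{Irregular hosts for oriented, induced and rooted counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A host is irregular for a given subgraph count if its vertices receive pairwise distinct values. We prove that every oriented graph $F$ with at least two arcs has $F$-irregular oriented hosts of every large order, and that every graph on at least three vertices has irregular hosts for induced copies. This settles a conjecture of Dovzhenok, Lukashenko and Filiuta and its induced analogue. Both results come from one criterion: a linear combination of rooted subgraph counts that separates two vertices of equal degree in some graph separates all vertices of suitable graphs of every large order. If it is nonconstant on some regular graph, the host can be made $d$-regular for every large $d$. The construction blows up a finite template into grids and attaches small half graphs to their rows and columns.
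\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Every graph with at least two vertices has a repeated degree \cite{behzad}.
Chartrand, Holbert, Oellermann and Swart \cite{chos} therefore considered the
\emph{$F$-degree} of a vertex, the number of copies of a fixed graph $F$ through
it, and called a host \emph{$F$-irregular} when no $F$-degree is repeated; see
also \cite{ceo}. They conjectured that nontrivial hosts exist for all connected
$F$ of order at least three. This was proved by Schreib \cite{schreib} and, with
infinitely many hosts for every such $F$, by Dovzhenok and Filuta \cite{df}.
Dovzhenok \cite{ddisc} then treated disconnected patterns. Zhang \cite{zhang}
found $d$-regular hosts of order $(1+o(1))d$ for every connected $F$ other than a
star and every large $d$.

Three variants have been solved only for special patterns. Dovzhenok, Lukashenko
and Filiuta \cite[Conjecture~3]{dlf} conjectured that every weakly connected
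oriented graph $F$ of order at least three has infinitely many $F$-irregular
oriented hosts. They proved this for directed cycles, and Dovzhenok \cite{dtour}
proved it for tournaments. The \emph{induced $F$-degree}, suggested in
\cite{acz}, counts only induced copies. Dovzhenok, Lukashenko, Mikhalev and
Filiuta \cite{dlmf} constructed hosts for induced paths and posed an induced form
of the conjecture. The \emph{rooted $F$-degree} of $v$ counts the copies in which
$v$ plays the part of a specified vertex of $F$; here too the case of paths is
known \cite{droot}. We decide all three questions for every pattern.

\begin{theorem}
\label{thm:main}
In each case below, connected irregular hosts of every sufficiently large order
exist if the stated condition holds. If it fails, there is no irregular host with
at least two vertices.
\begin{enumerate}
\item[(a)] For the $F$-degree in oriented graphs: $F$ has at least two arcs.
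\item[(b)] For the induced $F$-degree, in graphs or in oriented graphs: $F$ has
at least three vertices.
\item[(c)] For the rooted $F$-degree in graphs: $F$ has at least two edges, and
some edge avoids the root.
\end{enumerate}
\end{theorem}

A \emph{local count} $f(G,v)$ is a finite real linear combination of rooted
subgraph counts. We call $G$ \emph{$f$-irregular} if $f(G,\cdot)$ is injective.
For graphs, the repeated degree turns out to be the only obstruction.

\begin{theorem}
\label{thm:criterion}
For a local count $f$ on graphs, the following are equivalent.
\begin{enumerate}
\item[(i)] In some graph, $f$ differs at two vertices of equal degree.
\item[(ii)] Some graph with at least two vertices is $f$-irregular.
\item[(iii)] There are connected $f$-irregular graphs of every sufficiently large
order.
\end{enumerate}
\end{theorem}

The same construction extends Zhang's theorem to all local counts.

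\begin{theorem}
\label{thm:regular}
Let $f$ be a local count that is nonconstant on some regular graph. For every
sufficiently large $d$ there is a connected $d$-regular $f$-irregular graph of
order $(1+o(1))d$. This applies to the induced $F$-degree of every graph $F$ with
at least three vertices.
\end{theorem}

Our starting point is the method of \cite{schreib}. There most vertices are
ordered by nested neighbourhoods, two exceptional ones are placed using an
automorphism of a slightly altered host, and a finite gadget handles the rest.
Half graphs joining cloned vertices also appear in \cite{dtour}. Nested
neighbourhoods give no inequality for induced counts or for combinations with
mixed signs. We therefore confine the half graphs to $o(N)$ of the $N$ vertices,
where each step has an asymptotically constant effect, and apply the automorphism
comparison to all the other vertices.

A finite template makes the relevant constants nonzero
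(Section~\ref{sec:template}), and its blow-up is arranged in grids
(Section~\ref{sec:size}). Different grids, different rows and different columns
are then separated at three different orders of magnitude
(Sections~\ref{sec:size}--\ref{sec:columns}). Section~\ref{sec:counts} deduces
Theorem~\ref{thm:main} and a version for hypergraphs.
Section~\ref{sec:regular} proves Theorem~\ref{thm:regular}.

\section{Preliminaries}
\label{sec:prelim}

A \emph{palette} is a finite set $C$ of at least two colours, with an involution
$c\mapsto\bar c$ and a distinguished colour $0=\bar0$. A \emph{$C$-graph} $G$ has
a finite vertex set and colours $G(u,v)\in C$ satisfying
$G(v,u)=\overline{G(u,v)}$ and $G(v,v)=0$. Its \emph{edges} are the pairs of
nonzero colour. The \emph{degree} of $v$ records, for each $c\ne0$, the number of
$u$ with $G(v,u)=c$. Graphs correspond to $C=\{0,1\}$, and oriented graphs to
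$C=\{0,+,-\}$ with $+$ and $-$ exchanged by the involution.

A \emph{pattern} is a $C$-graph $P$ with a root $o$. Its \emph{rank} $\rk P$ is
the number of other vertices, and $\Aut P$ consists of the automorphisms fixing
$o$. A \emph{homomorphism} is a vertex map preserving the colour of every edge.
It \emph{covers} a pair if it maps some edge onto that pair. Let $\hom(P,G,v)$
count the homomorphisms sending $o$ to $v$. Let $\inj(P,G,v)$ count the injective
ones, and $\ind(P,G,v)$ the injective ones that also preserve the colour $0$.
Inclusion--exclusion and M\"obius inversion give, as for graphs
\cite[Chapter~5]{lovasz},
\begin{equation}
\label{eq:mobius}
\begin{split}
\ind(P,\cdot)&=\sum_{P'}(-1)^{|E(P')|-|E(P)|}\inj(P',\cdot),\\
\inj(P,\cdot)&=\sum_{\mathcal B}
\Bigl(\prod_{B\in\mathcal B}(-1)^{|B|-1}(|B|-1)!\Bigr)\hom(P/\mathcal B,\cdot).
\end{split}
\end{equation}
Here $P'$ ranges over the ways of turning some nonedges of $P$ into edges. The
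partitions $\mathcal B$ of $V(P)$ are those whose quotient has no loops or
conflicting edge colours.

Accordingly, a local count over $C$ is a finite sum
$f=\sum_P\beta_P\hom(P,\cdot)$ over nonisomorphic patterns. We say that $P$
\emph{occurs} in $f$ if $\beta_P\ne0$. The rank of $f$ is the largest rank that
occurs. This is a rooted form of the homomorphism basis of \cite{cdm}. Grouping
homomorphisms by their images gives
\begin{equation}
\label{eq:kernel}
f(G,v)=\sum_{v\in S\subseteq V(G)}\hat f(G[S],v),\qquad
\hat f(\theta)=\sum_P\beta_P\sur(P,\theta),
\end{equation}
where $\sur$ counts root-preserving homomorphisms that are surjective on
vertices. By M\"obius inversion, $f$ determines the summand $\hat f$. It also
determines the $\beta_P$: among the occurring patterns of largest rank, one with
fewest edges has $\hat f(P)=\beta_P\lvert\Aut P\rvert\ne0$, so only the empty
combination vanishes. Conversely, by \eqref{eq:mobius}, every sum as in
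\eqref{eq:kernel} whose summand is isomorphism-invariant and vanishes for
$|S|>k+1$ is a local count of rank at most $k$.

A pattern is \emph{global} if its root is isolated, and \emph{deep} if a path
with two edges starts at its root. A local count is deep if a deep pattern occurs
in it. If $P$ is not deep, the component of its root is a star centred there. In
a fixed host, $\hom(P,G,v)$ then depends only on the degree of $v$. Hence
\emph{a local count that separates two vertices of equal degree is deep}.

Sections~\ref{sec:template}--\ref{sec:columns} prove the following statement.

\begin{theorem}
\label{thm:deep}
Let $f_1,\dots,f_q$ be deep local counts over a palette $C$. For every
sufficiently large $N$ there is a connected $C$-graph $G$ of order $N$ that is
$f_i$-irregular for all $i$.

Suppose in addition that all $f_i$ have the same rank $k$, that a nonglobal
pattern of rank $k$ occurs in each $f_i$, and that $f_i-f_j$ has rank $k$ whenever
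$i\ne j$. Then $G$ can be chosen so that the $qN$ numbers $f_i(G,v)$ are pairwise
distinct.
\end{theorem}

Theorem~\ref{thm:criterion} follows at once. Condition (i) makes $f$ deep and so
implies (iii). Trivially (iii) implies (ii), and (ii) implies (i) because a degree
is repeated.

From now on $f$ denotes any one of the $f_i$. Let $k$ be the largest rank of a
nonglobal pattern in $f$, and $\ell$ the largest rank of a deep one. Then
$2\le\ell\le k$. Global patterns do not affect the differences
$f(G,u)-f(G,v)$, so we delete those of rank above $k$. Under the additional
hypothesis there are none to delete. Put $k_0=k_1=k$ and $k_2=\ell$.

We need one elementary bound. In a host of order $N$, the number of maps from
$V(P)$ that send $o$ to $v$ and whose image contains $m$ given vertices other
than $v$ is at most
\begin{equation}
\label{eq:countbd}
(\rk P)^m\,N^{\rk P-m}.
\end{equation}

\section{A finite template}
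\label{sec:template}

For $r=1,2$, consider the patterns of rank $k_r$ in $f$ that contain a path with
$r$ edges starting at the root. Choose one, $P_r$, with fewest edges. Label its
vertices $x_0=o,x_1,\dots,x_{k_r}$ so that $x_0\dots x_r$ is such a path. For a
$C$-graph $\theta$ on $\{0,\dots,r\}$, obtain $P_r^\theta$ by recolouring the
pairs among $x_0,\dots,x_r$ according to $\theta$. Define $\gamma_r(\theta)$ as
the sum, over $P$ of rank $k_r$, of $\beta_P$ times the number of bijective
root-preserving homomorphisms $P\to P_r^\theta$ that cover
$x_0x_1,\dots,x_{r-1}x_r$.

When $P_r^\theta=P_r$, minimality leaves only $P=P_r$, and
$\gamma_r(\theta)=\beta_{P_r}\lvert\Aut P_r\rvert$. So $\gamma_r$ is not
identically zero. We specify $\theta$ by the colour $\theta(0,1)$ when $r=1$, and
by the triple $\theta(0,1),\theta(1,2),\theta(0,2)$ when $r=2$.

The four polynomials
\[
\sum_e\lambda_e\gamma_1(e),\quad \sum_c\mu_c\gamma_1(c),\quad
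\sum_c\mu_c\gamma_1(\bar c),\quad
\sum_{e,c,g}\lambda_e\mu_c\nu_g\gamma_2(e,c,g)
\]
in variables indexed by $C$ are nonzero. Fix positive integer values at which
none of them vanishes for any of $f_1,\dots,f_q$. Let $\mathcal E$,
$(c_u)_{u\in\mathbb Z_m}$ and $\mathcal G$ be lists of colours with multiplicities
$\lambda$, $\mu$ and $\nu$. Form disjoint sets
$I=\mathcal E\times\mathbb Z_m$ and $J=\mathcal G\times\mathbb Z_m$, treating
repeated entries of a list as different elements. For $s=(e,u)\in I$ and
$t=(g,u')\in J$ put
\[
e(s)=e,\qquad g(t)=g,\qquad \omega(s,t)=c_{u+u'},\qquad
\omega(t,s)=\overline{\omega(s,t)}.
\]
Each of the sums
\begin{equation}
\label{eq:wiring}
\begin{gathered}
\sum_{s\in I}\gamma_1(e(s)),\qquad
\sum_{t\in J}\gamma_1(\omega(s,t))\ \ (s\in I),\qquad
\sum_{s\in I}\gamma_1(\omega(t,s))\ \ (t\in J),\\
\sum_{s\in I,\,t\in J}\gamma_2\bigl(e(s),\omega(s,t),g(t)\bigr)
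\end{gathered}
\end{equation}
is a positive multiple of one of the four values, and so is nonzero.

The \emph{template} is a $C$-graph $H$ whose vertices we call \emph{types}. There
is a set $A$ of \emph{main} types. There is also an \emph{auxiliary} type
$(\Lad,s)$ for every $s\in I\cup J$ and every label $\Lad$ among $X_a$, $Y_a$
$(a\in A)$ and $Z$. Pairs of auxiliary types have colour $0$, and
\[
H\bigl(a,(X_a,s)\bigr)=H\bigl(a,(Y_a,s)\bigr)=0\ \ (s\in I),\qquad
H\bigl(a,(Y_a,t)\bigr)=g(t)\ \ (t\in J).
\]
Let $K$ be $|I|+|J|+2$ plus the largest rank of the $f_i$. We require the
\emph{extension property}: for every set $U$ of at most $K$ types, every
prescription of colours $H(u,b)$, $u\in U$, is realized by some
$b\in A\setminus U$.

To obtain it, colour the unspecified pairs independently and uniformly at random.
Given $U$, all but at most $K$ main types lie outside $U$ and have no specified
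colour to $U$. Each of these realizes the prescription independently with
probability at least $|C|^{-K}$. The number of prescriptions is polynomial in
$|A|$, so a union bound gives the property once $|A|$ is large. Fix such an $H$.

Give each $b\in A$ a weight $w_b$. Let $0\le r\le2$, let $\tau_0,\dots,\tau_r$ be
types, and let $\theta$ be a $C$-graph on $\{0,\dots,r\}$. Add to $H[A]$ new
vertices $u_0,\dots,u_r$, coloured among themselves by $\theta$, with $u_i$ having
colour $H(\tau_i,b)$ to each $b\in A$. Put
\[
\Lambda_r^P(\tau_0,\dots,\tau_r;\theta)
=\sum_\varphi\ \prod_{x:\,\varphi(x)\in A}w_{\varphi(x)},\qquad
\Lambda_r=\sum_{\rk P=k_r}\beta_P\Lambda_r^P .
\]
Here $\varphi$ runs over the homomorphisms from $P$ to the enlarged graph that
send $o$ to $u_0$, give each $u_i$ exactly one preimage, and cover
$u_0u_1,\dots,u_{r-1}u_r$. Only deep patterns contribute to $\Lambda_2$.

\begin{lemma}
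\label{lem:weights}
There are positive weights with sum $1$ such that, for each $f$, the function
$\Lambda_0$ is injective on types and the following numbers are nonzero:
\begin{align*}
D(\Lad,s)&=\sum_{t}\Lambda_1\bigl((\Lad,s),(\Lad,t);\omega(s,t)\bigr),\\
D_1(a)&=\sum_{s\in I}\Lambda_1\bigl(a,(X_a,s);e(s)\bigr),\\
D_2(a)&=\sum_{s\in I,\,t\in J}
\Lambda_2\bigl(a,(Y_a,s),(Y_a,t);e(s),\omega(s,t),g(t)\bigr).
\end{align*}
In the first line $s\in I\cup J$, and $t$ runs over the one of $I,J$ not
containing $s$. Under the additional hypothesis of Theorem~\ref{thm:deep}, the
values of $\Lambda_0$ can be made distinct over all pairs $(f_i,\tau)$.
\end{lemma}

\begin{proof}
We use generic weights, in the spirit of \cite{els}. The lemma asks that finitely
many homogeneous polynomials in $w$ be nonzero at one positive vector. It is
enough to show that none is the zero polynomial.

Each displayed sum consists of terms $\Lambda_r(\tau_0,\dots,\tau_r;\theta)$ with
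$\tau_i\in T_i$, where $T_0,\dots,T_r$ are disjoint sets of total size at most
$|I|+|J|+1$. By the extension property, choose one at a time distinct main types
$b_{r+1},\dots,b_{k_r}$ outside these sets such that
\[
H(b_p,b_{p'})=P_r(x_p,x_{p'}),\qquad H(\tau,b_p)=P_r(x_i,x_p)\quad(\tau\in T_i).
\]
In each term, the $u_i$ and the $b_p$ span a copy of $P_r^\theta$. The coefficient
of $\prod_pw_{b_p}$ in that term is therefore $\gamma_r(\theta)$. In the whole sum
it is one of the nonzero numbers \eqref{eq:wiring}.

Next compare $\Lambda_0(\tau)$ for $f$ with $\Lambda_0(\tau')$ for $f'$, where
$\tau\ne\tau'$ and either $f'=f$ or the additional hypothesis holds. Choose
$b_1,\dots,b_k$ that form a copy of $P_1$ with root $\tau$ and have colour $0$ to
$\tau'$. Choose $b_1',\dots,b_k'$ with the same colours among themselves and
colour $0$ to both $\tau$ and $\tau'$. The monomials $\prod w_{b_p}$ and
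$\prod w_{b'_p}$ have equal coefficients in the polynomial of $\tau'$. In the
polynomial of $\tau$, global patterns contribute equally to both. Nonglobal
patterns contribute $\beta_{P_1}\lvert\Aut P_1\rvert$ to the first and nothing to
the second. So the polynomials differ.

Finally let $\tau=\tau'$, $f=f_i$ and $f'=f_j$ with $i\ne j$. Take a pattern of
rank $k$ in $f_i-f_j$ with fewest edges, and realize it in the same way with root
$\tau$. Its monomial has a nonzero coefficient in the difference.
\end{proof}

\section{Construction and choice of size}
\label{sec:size}

The template and weights are now fixed, and $N$ tends to infinity. All estimates
below are uniform over the vertices concerned. Put
\[
n=\lfloor N^{1/3}\rfloor,\qquad \kappa=9(|I|+|J|)+1,\qquad
L_a=\lfloor w_aN/n\rfloor-\kappa n .
\]
For $a\in A$, take a grid $V_a$ of \emph{main vertices} $(a,i,j)$ of type $a$, with
rows $1\le i\le n$ and columns $1\le j\le L_a$.

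A \emph{ladder} $\Lad$ of length $h$ has \emph{auxiliary vertices} $s_p$ of type
$(\Lad,s)$, for $s\in I\cup J$ and $1\le p\le h$. Take a ladder $Y_a$ of length
$L_a$ and a ladder $X_a$ of length $n(n+1)/2$. Split the indices of $X_a$ into
consecutive blocks $B_1,\dots,B_n$ with $|B_i|=i$.

The grids have $N-\kappa|A|n^2+O(n)$ vertices, the error being nonpositive. Since
$N/n\le8n^2$, these ladders have at most $(|I|+|J|)(|A|+8)n^2$ vertices. The
number of vertices still missing is thus at least $n^2$ and is $O(n^2)$. Supply
them by a ladder $Z$, adding a vertex $s_0$ for some of the $s\in I\cup J$ to make
the total exactly $N$.

The host $G$ gives each pair the colour of its types in $H$, except as follows.
\begin{enumerate}
\item[(L)] In a ladder of length $h$, put $G(s_p,t_{p'})=\omega(s,t)$ whenever
$s\in I$, $t\in J$ and $p+p'>h$.
\item[(R)] For $s\in I$ and $p\in B_i$, the colour from each vertex of row $i$ of
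$V_a$ to $s_p\in X_a$ is $e(s)$.
\item[(C)] For $s\in I$, the colour from each vertex of column $j$ of $V_a$ to
$s_j\in Y_a$ is $e(s)$.
\end{enumerate}
Every pair affected by these rules has template colour $0$. Rule (L) makes each
ladder a bounded union of half graphs.

We have $|V_a|=(w_a+o(1))N$ and $L_a=O(n^2)$, and there are $O(n^2)=o(N)$
auxiliary vertices. Each vertex lies in $O(n^2)$ exceptional pairs, and no pair
of main vertices is exceptional. Any two types have a common neighbour $b\in A$,
so any two vertices have a common neighbour in $V_b$. Thus $G$ is connected.

For a type-preserving permutation $\pi$ of $V(G)$, define
$G^\pi(u,u')=G(\pi u,\pi u')$. Then
\begin{equation}
\label{eq:transport}
\hom(P,G,\pi v)=\hom(P,G^\pi,v).
\end{equation}

\begin{lemma}
\label{lem:count}
Let $0\le r\le2$. Let $v_0,\dots,v_r$ be distinct vertices, of types
$\tau_0,\dots,\tau_r$, that span $\theta$ in $G^\pi$. The number of homomorphisms
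$P\to G^\pi$ that send $o$ to $v_0$ and cover $v_0v_1,\dots,v_{r-1}v_r$ is
\[
N^{\rk P-r}\bigl(\Lambda_r^P(\tau_0,\dots,\tau_r;\theta)+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
Let $U$ consist of the $v_i$, the auxiliary vertices, and the vertices whose
colour to some $v_i$ in $G^\pi$ differs from the template colour. Then
$|U|=O(n^2)$. Among maps whose image contains all the $v_i$, only
$O(n^2N^{\rk P-r-1})$ send more than $r+1$ vertices into $U$. Each other map gives
every $v_i$ one preimage and sends the remaining vertices into the sets
$V_b\setminus U$. Whether it is counted depends only on the types of those
images. Since $|V_b\setminus U|=(w_b+o(1))N$, the formula follows.
\end{proof}

With $r=0$ and $\pi$ the identity, we obtain for every $v$ of type $\tau$
\begin{equation}
\label{eq:types}
f(G,v)=N^k\bigl(\Lambda_0(\tau)+o(1)\bigr).
\end{equation}
By Lemma~\ref{lem:weights}, this separates vertices of different types. Under the
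additional hypothesis it also separates $f_i(G,u)$ from $f_j(G,v)$ for $i\ne j$
and all $u,v$. It remains to compare, for a single $f$, vertices of the same type.

\section{Comparisons along ladders and rows}
\label{sec:ladders}

Let $\Delta(\pi)$ be the set of pairs on which $G$ and $G^\pi$ differ. A map that
covers no pair of $\Delta(\pi)$ is a homomorphism to $G$ exactly when it is one to
$G^\pi$. Such maps cancel when \eqref{eq:transport} is used to compare $v$ with
$\pi v$.

\begin{lemma}
\label{lem:step}
Suppose $|\Delta(\pi)|=O(n^2)$. Suppose also that the pairs of $\Delta(\pi)$
containing $v$ lie among $O(1)$ pairs $vy$, $y\in W$, all of colour $0$ in $G$.
Writing $\tau(\cdot)$ for the type, we have
\[
f(G,\pi v)-f(G,v)
=N^{k-1}\Bigl(\sum_{y\in W}\Lambda_1\bigl(\tau(v),\tau(y);G^\pi(v,y)\bigr)+o(1)\Bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:countbd}, only $O(n^2N^{k-2})$ maps cover a pair of $\Delta(\pi)$
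avoiding $v$, and only $O(N^{k-2})$ cover two of the pairs $vy$. No homomorphism
to $G$ covers any $vy$. Those to $G^\pi$ that cover a given $vy$ are counted by
Lemma~\ref{lem:count} with $r=1$.
\end{proof}

We use two families of permutations. Both fix every vertex not mentioned.

The \emph{column exchange} $\sigma=\sigma_{a,j}$, for $j<L_a$, swaps $(a,i,j)$ with
$(a,i,j+1)$ for all $i$, and swaps $s_j$ with $s_{j+1}$ in $Y_a$ for all $s\in I$.
It respects (R) and (C). Hence $\Delta(\sigma)$ consists of the pairs
\begin{equation}
\label{eq:colpairs}
s_jt_{L_a-j}\quad\text{and}\quad s_{j+1}t_{L_a-j}
\qquad(s\in I,\ t\in J,\ \omega(s,t)\ne0)
\end{equation}
in $Y_a$. The first has colour $0$ in $G$ and $\omega(s,t)$ in $G^\sigma$. For the
second these colours are interchanged.

For the \emph{row exchange} $\rho=\rho_{a,i}$, where $i<n$, put $p=\max B_i$ and
$p^*=\max B_{i+1}$. It swaps $(a,i,j)$ with $(a,i+1,j)$ for all $j$, and swaps
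$s_{p-x}$ with $s_{p+1+x}$ in $X_a$ for $s\in I$ and $0\le x<i$. On indices it
exchanges $B_i$ with $B_{i+1}\setminus\{p^*\}$. It respects (C). It respects (R)
except on the $O(L_a)$ pairs between the vertices $s_{p^*}$ and the two rows. It
moves $O(n)$ ladder vertices by $O(n)$ places each, so it alters $O(n^2)$ pairs
under (L). Thus $|\Delta(\rho)|=O(n^2)$.

Now take consecutive vertices $s_p,s_{p+1}$ in a ladder $\Lad$ of length $h$, and
choose $\pi$ as follows. If $\Lad=Y_a$ and $s\in I$, use $\sigma_{a,p}$. If
$\Lad=X_a$, $s\in I$ and $p=\max B_i$, use $\rho_{a,i}$. Otherwise $s_p$ and
$s_{p+1}$ have the same colours to all main vertices, and we use their
transposition.

In each case $\pi s_p=s_{p+1}$, and the only pairs that can change at $s_p$ are
the $s_pt_{h-p}$ with $t$ on the other side. They pass from colour $0$ to colour
$\omega(s,t)$. Lemma~\ref{lem:step} gives
\begin{equation}
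\label{eq:ladder}
f(G,s_{p+1})-f(G,s_p)=N^{k-1}\bigl(D(\Lad,s)+o(1)\bigr).
\end{equation}
So $f$ is strictly monotone in $p$, and hence injective, on each auxiliary type.

For $v=(a,i,j)$ with $i<n$, use $\rho_{a,i}$. The only pairs that can change at
$v$ are the $vs_{p^*}$ with $s\in I$, which pass from colour $0$ to colour $e(s)$.
Therefore
\begin{equation}
\label{eq:rows}
f\bigl(G,(a,i+1,j)\bigr)-f\bigl(G,(a,i,j)\bigr)=N^{k-1}\bigl(D_1(a)+o(1)\bigr).
\end{equation}

\section{Two neighbouring columns}
\label{sec:columns}

Fix $v=(a,i,j)$ with $j<L_a$, and let $\sigma=\sigma_{a,j}$. None of the pairs
\eqref{eq:colpairs} contains $v$, so $v$ and $\sigma v$ have the same degree in
$G$. Patterns that are not deep thus contribute exactly the same amount to
$f(G,v)$ and $f(G,\sigma v)$, whatever their rank.

Let $P$ be a deep pattern in $f$, so $\rk P\le\ell$. All maps below send $o$ to
$v$. For $s\in I$ and $t\in J$ write $z=t_{L_a-j}$. Let $\mathcal H^+_{s,t}$ be the
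set of homomorphisms $P\to G^\sigma$ covering $s_jz$, and $\mathcal H^-_{s,t}$ the
set of homomorphisms $P\to G$ covering $s_{j+1}z$. Two pairs from
\eqref{eq:colpairs} span at least three vertices. By \eqref{eq:countbd} and
\eqref{eq:transport},
\[
\hom(P,G,\sigma v)-\hom(P,G,v)
=\sum_{s,t}\bigl(|\mathcal H^+_{s,t}|-|\mathcal H^-_{s,t}|\bigr)+O(N^{\ell-3}).
\]

Let $U$ consist of the auxiliary vertices and columns $j,j+1$ of $V_a$. Discard
the maps that send more than three vertices of $P$ into $U$; there are
$O(n^2N^{\ell-3})=o(N^{\ell-2})$ of them. A remaining map sends one vertex to $v$,
one to $z$, one to $s_j$ or $s_{j+1}$, and all others outside $U$.

The vertex $s_j$ in $G^\sigma$ and the vertex $s_{j+1}$ in $G$ have the same
colours to $z$ and to all vertices outside $U$. The colour from $v$ to the former
is $e(s)$, and to the latter it is $0$. All other relevant pairs agree in $G$ and
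$G^\sigma$. Replacing $s_{j+1}$ by $s_j$ is therefore a bijection from the
remaining members of $\mathcal H^-_{s,t}$ onto those remaining members of
$\mathcal H^+_{s,t}$ that do not cover $vs_j$.

Up to $o(N^{\ell-2})$, we are left with the homomorphisms to $G^\sigma$ that cover
both $vs_j$ and $s_jz$. In $G^\sigma$ the triple $v,s_j,z$ has colours
$e(s),\omega(s,t),g(t)$. Applying Lemma~\ref{lem:count} with $r=2$ and summing
over the deep patterns gives
\begin{equation}
\label{eq:columns}
f\bigl(G,(a,i,j+1)\bigr)-f\bigl(G,(a,i,j)\bigr)=N^{\ell-2}\bigl(D_2(a)+o(1)\bigr).
\end{equation}

Thus $f$ is strictly monotone along each row. Its total variation along a row is
$O(n^2N^{\ell-2})=o(N^{k-1})$. By \eqref{eq:rows}, two vertices in the same column
and different rows have values at least $\frac12|D_1(a)|N^{k-1}$ apart. Different
rows therefore take disjoint sets of values, and $f$ is injective on $V_a$.
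Together with \eqref{eq:types} and \eqref{eq:ladder}, this proves
Theorem~\ref{thm:deep}. \qed

\section{Oriented, induced and rooted counts}
\label{sec:counts}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $F_x$ for $F$ rooted at $x$. Up to positive constants, the rooted
$F$-degree is $\inj(F_x,\cdot)$, the $F$-degree is $\sum_x\inj(F_x,\cdot)$, and
the induced $F$-degree is $\sum_x\ind(F_x,\cdot)$. For existence it suffices, by
Theorem~\ref{thm:deep}, to show that these counts are deep.

In the second formula of \eqref{eq:mobius}, the sign of a term depends only on the
number of vertices of the quotient. No cancellation is possible, even after
summing over $x$. So for (a) and (c) we need only one deep quotient of some
permitted $F_x$.

Suppose $F$ has at least two edges and some edge avoids $x$. In (a) such an $x$
always exists. If $F_x$ is deep we are done. Otherwise the component of $x$ is a
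star centred at $x$, and some other component has an edge. If $x$ has a
neighbour, identify it with an end of that edge. If $x$ is isolated and $F$ has a
path with two edges, identify $x$ with an end of the path. In the last case the
edges form a matching containing two edges $yy'$ and $zz'$, and we identify $x$
with $y$ and $y'$ with $z$. Only vertices of different components are identified,
so each quotient is defined, and each is deep.

For (b), the patterns of largest rank in $\ind(F_x,\cdot)$ are the $P'$ of
\eqref{eq:mobius}. Those in which every pair is an edge all have the same sign,
independently of $x$. Some complete pattern on $|V(F)|\ge3$ vertices therefore
occurs in the induced $F$-degree, and it is deep.

If the condition in (a), (b) or (c) fails, the count at $v$ is determined by the
order of the host, its number of edges, and the number of edges at $v$. The last
of these is repeated in every host with at least two vertices.
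\end{proof}

The freedom to choose the palette also reaches hypergraphs, where $F$-degrees are
defined in the same way.

\begin{corollary}
\label{cor:hyper}
Let $r\ge3$, and let $F$ be an $r$-uniform hypergraph with at least one edge.
There are $F$-irregular $r$-uniform hypergraphs of every sufficiently large order.
\end{corollary}

\begin{proof}
Add three isolated vertices to $F$ to form $F^+$. Let $v$ be one of them, and let
$u$ lie in an edge. Every copy of $F$ in $F^+$ contains $u$, while some copy
avoids $v$. So $u$ and $v$ have different $F$-degrees.

Put $W=V(F^+)\setminus\{u,v\}$, so $|W|\ge r+1$, and let $\pi$ permute $W$ in a
single cycle. Give the pairs of $V(F^+)$ distinct nonzero colours, except that
$ux$ and $v\pi(x)$ share a colour for each $x\in W$. With the trivial involution
this defines a $C$-graph $\Theta$ in which $u$ and $v$ have equal degree.

An $r$-set $S$ is determined by the set of colours on its pairs. Indeed, if
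$T=S\cap W$ has at least two elements, the colours inside $W$ identify $T$. The
sets $T\cup\{u\}$ and $T\cup\{v\}$ carry different colour sets because
$\pi(T)\ne T$. Otherwise $S=\{u,v,x\}$, and the colours identify
$\{x,\pi^{-1}(x)\}$ and hence $x$.

For a $C$-graph $G$, let $G^*$ be the hypergraph of those $r$-sets whose colour
set equals that of some edge of $F^+$ in $\Theta$. Then $\Theta^*=F^+$. The
$F$-degree in $G^*$ is a sum of the form \eqref{eq:kernel}, so it is a local count
over $C$. It separates $u$ from $v$ in $\Theta$ and is therefore deep. Apply
Theorem~\ref{thm:deep}.
\end{proof}

Two limitations remain. The construction needs a colour with $\bar0=0$ inside the
grids, so it does not produce tournaments as hosts. For oriented graphs,
deepness is sufficient but not necessary, as the outdegree on a transitive
tournament shows.

\section{Regular hosts}
\label{sec:regular}

We prove Theorem~\ref{thm:regular} by taking regular bipartite graphs as colours.
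Expansions in rooted homomorphisms and matrices with zero row sums are also used
in \cite{zhang}, for a different host.

Call a pattern \emph{reduced} if all its nonroot vertices have degree at least
two. In a $d$-regular graph of order $M$, a nonroot pattern vertex of degree $0$
or $1$ contributes a factor $M$ or $d$ and can be deleted. On such graphs $f$
therefore equals
\begin{equation}
\label{eq:reduced}
\sum_{P\in\mathcal P}p_P(M,d)\hom(P,\cdot)
\end{equation}
plus a term independent of the vertex. Here $\mathcal P$ is a finite set of
nonisomorphic nonglobal reduced patterns, and the $p_P$ are nonzero polynomials.

We shall use only that $\mathcal P\ne\varnothing$. This holds if $f$ is
nonconstant on some regular graph. It also holds for the induced $F$-degree when
$|V(F)|\ge3$. The complete pattern found in Section~\ref{sec:counts} is reduced,
and it cannot be cancelled because no occurring pattern has more vertices.

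Fix $0<\varepsilon<1/2$, and let $p_P^*$ be the homogeneous part of $p_P$ of
highest degree. Each $p_P^*$ vanishes on finitely many lines through the origin.
So we can choose an even $q\ge4$ and an integer $b$ with
$(1-\varepsilon)q<b<q$ and $p_P^*(q,b)\ne0$ for all $P\in\mathcal P$. Write
$d=b(N-1)+m$ with $0\le m<b$. There are finitely many values of $m$, so we may fix
one. Fix also an $m$-regular graph $R$ on $[q]=\{1,\dots,q\}$, which exists since
$q$ is even.

Let $C$ be the set of $q\times q$ zero--one matrices with all row and column sums
$b$. The involution is transposition. The colour $0$ is the symmetric matrix with
ones where $i+j$ is congruent to one of $1,\dots,b$ modulo $q$. For a $C$-graph
$G$ of order $N$, define a graph $\tilde G$ on $V(G)\times[q]$. Put a copy of $R$
on each $\{v\}\times[q]$, and for $u\ne v$ join $(u,i)$ to $(v,j)$ when
$G(u,v)_{ij}=1$. Then $\tilde G$ is $d$-regular of order $qN$. For $i\in[q]$ set
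\[
f_i(G,v)=\sum_{P\in\mathcal P}
p_P\bigl(qN,b(N-1)+m\bigr)\hom\bigl(P,\tilde G,(v,i)\bigr).
\]

Let $k$ be the maximum of $\rk P+\deg p_P$, and let $\mathcal P_k$ be the set of
patterns attaining it. For $P\in\mathcal P_k$, form $P^+$ by adding $\deg p_P$
isolated vertices. A factor $N$ counts the images of one isolated vertex, so $f_i$
is a sum of the form \eqref{eq:kernel} over sets of at most $k+1$ vertices. Hence
it is a local count over $C$ of rank at most $k$. For a rooted $C$-graph $\theta$
on $k+1$ vertices,
\begin{equation}
\label{eq:lift}
\hat f_i(\theta)=\sum_{P\in\mathcal P_k}p_P^*(q,b)\sum_{\varphi,\psi}\
\prod_{xy\in E(P)}\theta(\varphi x,\varphi y)_{\psi x,\psi y}.
\end{equation}
Here $\varphi\colon V(P^+)\to V(\theta)$ is a root-preserving bijection, and
$\psi\colon V(P)\to[q]$ satisfies $\psi(o)=i$.

\begin{lemma}
\label{lem:lift}
A deep pattern of rank $k$ occurs in each $f_i$, and $f_i-f_j$ has rank $k$ for
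$i\ne j$.
\end{lemma}

\begin{proof}
Every colour has two different rows of equal sum, and so contains
$\bigl(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\bigr)$ after a suitable
ordering of two rows and two columns. Permuting rows and columns puts this
submatrix anywhere, and exchanging its zeros and ones gives another colour. The
resulting differences of colours span all matrices with zero row and column sums.

Choose $Q\in\mathcal P_k$ with the most edges, and let $\theta$ range over the
$C$-graphs on $V(Q^+)$. Fix $i\ne j$. Choose $\xi_o\in\mathbb R^q$ with sum zero,
$\xi_o(i)=1$ and $\xi_o(j)=0$. For every other vertex $x$ of $Q$ put
$\xi_x=(q-1,-1,\dots,-1)$. For each edge $xy$ of $Q$, write $\xi_x\xi_y^{\mathsf T}$
as a linear combination of colours whose coefficients sum to zero.

Define a linear functional $\partial$ on functions of $\theta$ by taking these
combinations in the arguments $\theta(x,y)$, $xy\in E(Q)$, and giving every other
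pair the colour $0$. It annihilates any function that is independent of the colour
of some edge of $Q$. A term of \eqref{eq:lift} thus survives only if
$\varphi(E(P))\supseteq E(Q)$. By maximality, $\varphi$ is then an isomorphism
$P^+\to Q^+$, and $P=Q$ since both are reduced. The surviving terms are linear in
each of these arguments, so for every $i'\in[q]$,
\[
\partial\hat f_{i'}=p_Q^*(q,b)\,\lvert\Aut Q^+\rvert\;\xi_o(i')^{\deg o}
\prod_{x\in V(Q)\setminus\{o\}}\bigl((q-1)^{\deg x}+(-1)^{\deg x}(q-1)\bigr).
\]
Each factor of the last product is positive because $\deg x\ge2$, and
$\deg o\ge1$. Hence $\partial\hat f_i\ne0=\partial\hat f_j$. By
\eqref{eq:kernel}, $f_i-f_j$ has rank $k$.

Since $Q$ is reduced and nonglobal, it contains a path $oyz$. A bijective
homomorphism from a pattern that is not deep cannot cover both $oy$ and $yz$. If
no deep pattern of rank $k$ occurred in $f_i$, then \eqref{eq:kernel} would
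express $\hat f_i(\theta)$ as a sum of functions each independent of
$\theta(o,y)$ or of $\theta(y,z)$. This would give $\partial\hat f_i=0$, a
contradiction.
\end{proof}

Both hypotheses of Theorem~\ref{thm:deep} now hold. For every large $N$ it gives a
$C$-graph $G$ on which all $qN$ numbers $f_i(G,v)$ are distinct. By
\eqref{eq:reduced}, the $d$-regular graph $\tilde G$ is $f$-irregular. Its order
is at most $d/(1-\varepsilon)+q$. For large $d$ this is less than $2d$, so
$\tilde G$ is connected. Letting $\varepsilon$ tend to zero sufficiently slowly as
$d$ grows proves Theorem~\ref{thm:regular}. \qed

\section{Tools and verification}

This paper was written by an AI model. No step relies on a computer calculation,
and the proofs have not been formalized in a proof assistant.

\end{document}
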